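\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\spc}{\operatorname{Spin}^c}
\newcommand{\spinc}{\mathfrak{s}}
\newcommand{\hfhat}{\widehat{HF}}
\newcommand{\hfk}{\widehat{HFK}}
\newcommand{\Char}{\operatorname{Char}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\PD}{\operatorname{PD}}

\title{Almost alternating knots and L-space homology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ozsv\'ath and Szab\'o conjectured that $S^3$ and the Poincar\'e sphere are the only prime homology spheres which are L-spaces. We prove this conjecture for the branched double covers of almost alternating knots and of knots of Turaev genus one: such a cover is an L-space homology sphere only if the knot is trivial or is $T_{3,\pm5}$. The proof places the cover in a surgery triad with the covers of two alternating links. Their correction terms bound the currents in an electrical network determined by the diagram, and this bound allows us to simplify the diagram until it is arborescent.
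\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A rational homology sphere $Y$ is an \emph{L-space} if $\hfhat(Y)$ is free of rank $|H_1(Y;\Z)|$. L-spaces are plentiful, since they include the branched double cover $\Sigma(L)$ of every non-split alternating link \cite{OSbranched}, but integer homology spheres with this property appear to be very rare. Ozsv\'ath and Szab\'o \cite{OSlectures} conjectured that the only prime examples are $S^3$ and the Poincar\'e sphere $P=\Sigma(T_{3,5})$, with either orientation. This is often called the Heegaard Floer Poincar\'e conjecture.

The conjecture was proved for Seifert fibered spaces by Eftekhary \cite{EftSeifert}, for graph manifolds by Boileau--Boyer \cite{BB}, and for all toroidal manifolds by Eftekhary \cite{EftTori} and Hanselman--Rasmussen--Watson \cite{HRW}. Thus any counterexample is hyperbolic. Among hyperbolic manifolds the conjecture is known for some special families, such as surgeries on knots in $S^3$ \cite{Ghiggini} and branched double covers of closed 3-braids \cite{Baldwin}.

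In this paper we consider knots with an \emph{almost alternating} diagram, meaning one which becomes alternating after a single crossing change. These include all Montesinos knots \cite{AbeKishimoto} and all but at most three of the prime knots with at most eleven crossings \cite{Adams}. We settle the conjecture for their branched double covers.

\begin{theorem}\label{thm:main}
Let $J\subset S^3$ be a knot with an almost alternating diagram. If $\Sigma(J)$ is an L-space homology sphere, then $J$ is either the unknot or $T_{3,\pm5}$, and $\Sigma(J)$ is accordingly $S^3$ or $\pm P$.
\end{theorem}

Both possibilities occur, because $T_{3,5}$ is the $(-2,3,5)$-pretzel knot. Theorem~\ref{thm:main} extends at once to knots of Turaev genus one.

\begin{corollary}\label{cor:turaev}
If $J$ has Turaev genus one and $\Sigma(J)$ is an L-space homology sphere, then $\Sigma(J)=\pm P$.
\end{corollary}

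\begin{proof}
Armond and Lowrance \cite{AL} showed that $J$ is related by mutations to an almost alternating knot, and mutation preserves branched double covers \cite{Viro}. So $\Sigma(J)$ is $S^3$ or $\pm P$, and it is not $S^3$ because $J$ is nontrivial \cite{Waldhausen}.
\end{proof}

It also has the following consequence for Dehn fillings.

\begin{corollary}\label{cor:fillings}
Let $M$ be the branched double cover of a four-ended tangle with a connected alternating diagram. If a Dehn filling of $M$ is an L-space homology sphere, then it is $S^3$ or $\pm P$.
\end{corollary}

\begin{proof}
Each filling is the branched double cover of the closure by a rational tangle of some fraction $t$ \cite{Montesinos}. After mirroring if necessary, the closure is alternating for $t\in[0,\infty]$. A rational tangle with $t<0$ is obtained by adding one crossing to the tangle with fraction $t+1$, and also by adding one crossing to the tangle with fraction $t/(t+1)$. One of these fractions is nonnegative, so the closure has an almost alternating diagram. Alternating knots have such diagrams as well, so Theorem~\ref{thm:main} applies in either case.
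\end{proof}

If $M$ is hyperbolic and $H_1(M)\cong\Z$, then infinitely many of its fillings are hyperbolic homology spheres, so these statements do not follow from the toroidal case of the conjecture.

Our starting point is a step in Lidman and Sivek's classification of quasi-alternating links of small determinant \cite{LS}. Following Greene \cite{GreeneQA}, they lift the resolutions of a crossing to a \emph{triad} of Dehn fillings at pairwise distance one. When two fillings have first homology of consecutive orders, they complete the pair to a triad with a homology sphere, and then use definite 4-manifolds and correction terms to identify that homology sphere. In \cite[Section~3]{LS} the two fillings are $L(p,1)$ and $L(p+1,1)$. We apply this strategy to the two resolutions of the distinguished crossing of an almost alternating diagram, which are alternating links of arbitrary complexity. Theorem~\ref{thm:main} will be deduced from the following result.

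\begin{theorem}\label{thm:graph}
If $J$ has an almost alternating diagram and $\Sigma(J)$ is an L-space homology sphere, then $\Sigma(J)$ is a graph manifold.
\end{theorem}

The closest earlier results are due to Tsukamoto \cite{Tsukamoto}, who showed how to simplify any almost alternating diagram of the unknot, and McCoy \cite{McCoy}, who recovered this from the branched double cover using changemaker lattices. McCoy's argument begins by diagonalizing a definite form with Donaldson's theorem, as does Greene's work on lens space surgeries \cite{GreeneLens}, while Caudell's analogue for the Poincar\'e sphere \cite{Caudell} works in $E_8\oplus\Z^n$. For an unknown L-space we do not know the lattice in advance. The new ingredient here is Theorem~\ref{thm:current}, a single inequality which needs no such knowledge. An averaging argument turns it into a place in the diagram where one of Tsukamoto's moves can be performed, unless the diagram has a very special form.

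We do not prove the conjecture in general, or even for all branched double covers. Our argument relies on a formula for the correction terms of a resolution, and this is no longer available when two crossing changes are needed to make the diagram alternating.

\begin{remark}
Throughout, graph manifolds are allowed to be Seifert fibered or reducible. We ignore orientations of 3-manifolds except when discussing correction terms.
\end{remark}

\subsection*{Outline}
Section~\ref{sec:background} collects background on Tait graphs and correction terms, and deduces Theorem~\ref{thm:main} from Theorem~\ref{thm:graph}. We prove the main inequality in Section~\ref{sec:triad}, and apply it in Section~\ref{sec:minimal} to diagrams with as few crossings as possible. Section~\ref{sec:proof} treats the remaining diagrams and proves Theorem~\ref{thm:graph}.

\section{Signed graphs, branched double covers, and correction terms}\label{sec:background}

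A \emph{signed graph} is a finite connected planar graph $\Gamma$, possibly with loops and multiple edges, in which every edge $f$ has a sign $\epsilon_f=\pm1$. A planar embedding makes $\Gamma$ the Tait graph of a connected link diagram, with a vertex for each white region and an edge for each crossing. We write $\Sigma(\Gamma)$ for the branched double cover of this link. The diagram is alternating exactly when all of the signs agree. Reversing every sign replaces the link by its mirror, and so does passing to the planar dual while keeping the signs.

\begin{definition}
A signed graph is \emph{positive} if it has no negative edges, and \emph{almost positive} if it has at most one.
\end{definition}

Thus the manifolds in Theorem~\ref{thm:graph} all have the form $\Sigma(\Gamma)$ with $\Gamma$ almost positive.

A \emph{network} between distinct vertices $x$ and $y$ is a connected subgraph which meets the remaining edges of $\Gamma$ only in its \emph{terminals} $x$ and $y$. We draw networks in disks with the terminals on the boundary, so that they describe tangles. A network is \emph{series-parallel} if it is built from single edges by composition in series and in parallel. If $\Gamma$ itself is a series-parallel network, then its link is arborescent. In this case $\Sigma(\Gamma)$ is a union along tori of solid tori and circle bundles over pairs of pants, so it is a graph manifold \cite{Montesinos}.

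We need two results in order to pass from Theorem~\ref{thm:graph} to Theorem~\ref{thm:main}.

\begin{theorem}[\cite{EftSeifert,BB,EftTori,HRW}]\label{thm:nonhyperbolic}
If a prime L-space homology sphere is Seifert fibered or toroidal, then it is $S^3$ or $\pm P$.
\end{theorem}

The \emph{width} of $\hfk(J)$ is one more than the difference between the largest and smallest values of $A-M$ on its support, where $A$ and $M$ are the Alexander and Maslov gradings.

\begin{theorem}[Lowrance \cite{Lowrance}, Abe--Kishimoto \cite{AbeKishimoto}]\label{thm:width}
The width of $\hfk(J)$ exceeds the Turaev genus of $J$ by at most one, and a knot with an almost alternating diagram has Turaev genus at most one.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $J=J_1\#\dots\#J_k$ with each $J_i$ prime and nontrivial. Each $\Sigma(J_i)$ is prime \cite{KT} and different from $S^3$ \cite{Waldhausen}, and it is an L-space homology sphere by the K\"unneth formula. By Theorem~\ref{thm:graph} it is a summand of a graph manifold, so it is not hyperbolic, and Theorem~\ref{thm:nonhyperbolic} gives $\Sigma(J_i)=\pm P$. The orbifold theorem \cite{BLP} says that the covering involution is conjugate to an isometry. All involutions in the isometry group $SO(3)$ of $P$ are conjugate, so $J_i=T_{3,\pm5}$.

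The knot Floer homology of $T_{3,\pm5}$ has width $2$, so $\hfk(J)$ has width $k+1$ by the K\"unneth formula for knots. Theorem~\ref{thm:width} now implies that $k\leq1$.
\end{proof}

It therefore remains to prove Theorem~\ref{thm:graph}.

\subsection{Moves on signed graphs}

Given a network $N$, let $N^\dagger$ be the dual network with all of its signs reversed. This describes the same tangle with the colors of the regions interchanged. If $N$ is series-parallel then so is $N^\dagger$.

\begin{lemma}\label{lem:moves}
The manifold $\Sigma(\Gamma)$ does not depend on the planar embedding of $\Gamma$, and it is unchanged by each of the following moves.
\begin{enumerate}
\item Delete a loop or contract a bridge.
\item Delete two parallel edges of opposite signs, provided that the result is connected.
\item Detach a network and reattach it with its terminals exchanged.
\item Suppose that a vertex $o$ is joined to $y$ by a negative edge, to $z$ by a positive edge, and to $x$ by a network $N$, and meets no other edges. Replace this star by the triangle consisting of a negative edge $xy$, a positive edge $xz$, and the network $N^\dagger$ between $y$ and $z$.
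\end{enumerate}
In move (4) we allow $x$ to equal $y$ or $z$. This move can be reversed whenever the triangle bounds a face.
\end{lemma}

\begin{proof}
By Whitney's theorems, changes of embedding and move (3) are realized on the diagram by mutations and by rearranging connected summands; see \cite[Section~4]{GreeneMutation}, where the signs play no role. These operations preserve the branched double cover \cite{Viro}. Move (1) removes a nugatory crossing, and move (2) is a second Reidemeister move once the two edges are drawn side by side.

In move (4), the two edges at $o$ have opposite signs, so they describe a strand which passes either over or under two adjacent ends of the tangle given by $N$. We slide this strand across the tangle until it meets the other two ends instead. This interchanges the colors inside the tangle and produces the stated triangle. When $N$ is a single edge, it is the third Reidemeister move.
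\end{proof}

\subsection{Correction terms and surgeries}

Let $V$ be the vertex set of $\Gamma$, and orient the edges. For a function $x$ on $V$, let $\delta x(f)$ be its value at the tail of $f$ minus its value at the head. The \emph{Goeritz form}
\[ Q(x,x')=\sum_f \epsilon_f\,\delta x(f)\,\delta x'(f) \]
is defined on $\Z^V$ modulo the constant functions.

Let $X(\Gamma)$ be the double cover of $B^4$ branched over the black checkerboard surface, pushed into the interior. This is a 2-handlebody with boundary $\Sigma(\Gamma)$, and we orient it so that its intersection form is $-Q$ \cite{GL,AK}. Contracting an edge $e$ with distinct endpoints $a$ and $b$ removes one band from the black surface. Hence $X(\Gamma)$ is obtained from $X(\Gamma/e)$ by attaching one 2-handle, and $H_2(X(\Gamma/e))$ is the sublattice of $H_2(X(\Gamma))$ on which $x(a)=x(b)$.

We write $\tau$ for the number of spanning trees of a graph. By the matrix-tree theorem, the link given by a positive graph $\Gamma$ has determinant $\tau(\Gamma)$. If instead $\Gamma$ has a unique negative edge $e$, which is neither a loop nor a bridge, then the determinant is
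\begin{equation}\label{eq:det}
|\tau(\Gamma\setminus e)-\tau(\Gamma/e)|.
\end{equation}

For a positive definite lattice $\Lambda$ with dual lattice $\Lambda^*$, let $\Char(\Lambda)$ be the set of all $\xi\in\Lambda^*$ such that $\xi\cdot\lambda\equiv\lambda\cdot\lambda\pmod 2$ for every $\lambda\in\Lambda$.

\begin{theorem}[Ozsv\'ath--Szab\'o {\cite[Section~3]{OSbranched}}]\label{thm:sharp}
Let $\Gamma$ be a positive graph with Goeritz lattice $\Lambda$. Then $Y=\Sigma(\Gamma)$ is an L-space. Restriction from $X(\Gamma)$ identifies $H^2(Y)$ with $\Lambda^*/\Lambda$ and $\spc(Y)$ with $\Char(\Lambda)/2\Lambda$, so that $[\xi]+[w]=[\xi+2w]$ for $w\in\Lambda^*$, and
\[ d(Y,[\xi])=\max_{\xi'\in\xi+2\Lambda}\frac{\rank\Lambda-|\xi'|^2}{4}. \]
\end{theorem}

We will compare this formula with two genus bounds. The first goes back to Kronheimer--Mrowka--Ozsv\'ath--Szab\'o \cite{KMOS}.

\begin{theorem}[{\cite[Theorem~1]{Rasmussen}}]\label{thm:slope}
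Let $K$ be a knot of Seifert genus $g$ in an L-space homology sphere, and let $p$ be a positive integer. If $p$-surgery or $(-p)$-surgery on $K$ is an L-space, then $2g-1\leq p$.
\end{theorem}

\begin{theorem}[Ni--Wu {\cite[Theorem~1.1]{NiWu}}]\label{thm:niwu}
Let $K$ be an oriented knot in a rational homology sphere $Y$, with meridian $\mu$, and let $F$ be a rational Seifert surface for $K$. Then every $\spinc\in\spc(Y)$ satisfies
\[ d(Y,\spinc+\PD[K])-d(Y,\spinc)\leq 1+\frac{-\chi(F)}{|[\partial F]\cdot[\mu]|}. \]
\end{theorem}

\subsection{Electrical networks}

We recall some standard facts from \cite[Chapters~II and~IX]{Bollobas}. Let $G$ be a connected graph with distinct vertices $a$ and $b$, and regard each edge as a unit resistor. Given $v>0$, there is a unique \emph{potential} $\varphi$ on the vertices with $\varphi(a)=v$ and $\varphi(b)=0$ which is harmonic at all other vertices, and it takes values in $[0,v]$. The \emph{current} $\delta\varphi$ has the same net value $I$ across every cut separating $a$ from $b$. Kirchhoff's formula for the effective resistance is
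\begin{equation}\label{eq:kirchhoff}
\frac{v}{I}=\frac{\tau(G/ab)}{\tau(G)},
\end{equation}
where $G/ab$ is obtained by identifying $a$ with $b$. Finally, Rayleigh's monotonicity law says that lowering the resistances of some edges cannot raise the effective resistance.

\section{Homology spheres in triads with two alternating covers}\label{sec:triad}

In this section we find a numerical consequence of the L-space condition. We first fix some notation which will be used for the rest of the paper.

\begin{definition}\label{def:normalized}
An almost positive graph $\Gamma$ is \emph{normalized} if it has a negative edge $e$, with distinct endpoints $a$ and $b$, such that $\tau(\Gamma/e)=p$ and $\tau(\Gamma\setminus e)=p+1$ for some $p\geq1$.
\end{definition}

In this situation $\Sigma(\Gamma)$ is a homology sphere by \eqref{eq:det}, and it forms a triad with $\Sigma(\Gamma/e)$ and $\Sigma(\Gamma\setminus e)$. Let $G=\Gamma\setminus e$, with edge set $E$, and let $\varphi$ be the potential on $G$ with $\varphi(a)=p$ and $\varphi(b)=0$. By \eqref{eq:kirchhoff}, the effective resistance of $G$ is $\frac{p}{p+1}$ and the net current from $a$ to $b$ is $p+1$. We orient the edges of $G$ so that
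\[ m_f=\delta\varphi(f)\geq0 \]
for all $f\in E$, and so that every edge at $a$ has its tail there. Note that $m_f\leq p$.

\begin{theorem}\label{thm:current}
If $\Gamma$ is normalized and $\Sigma(\Gamma)$ is an L-space, then $S=\sum_{f\in E}m_f$ is at most $3p$.
\end{theorem}

\begin{remark}
By the construction of Brooks, Smith, Stone, and Tutte \cite{BSST}, the numbers $m_f$ are the side lengths of squares which tile a $p\times(p+1)$ rectangle. If $G$ consists of three paths from $a$ to $b$ of lengths $2$, $3$, and $5$, then $\Sigma(\Gamma)=P$, and we have $p=30$ and $S=90$. So the bound is sharp. Paths of lengths $2$, $3$, and $7$ give $\Sigma(2,3,7)$, and the dual graph is then normalized with $p=41$ and $S=126>3p$.
\end{remark}

Let $Y=\Sigma(\Gamma/e)$. The graph $\Gamma/e$ is positive, and $\delta$ identifies its Goeritz lattice with
\[ \Lambda=\{\delta x \mid x\in\Z^V,\ x(a)=x(b)=0\}\subset\Z^E, \]
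where $\Z^E$ has the standard inner product. We have $|\Lambda^*/\Lambda|=p$. Let $\pi\colon\R^E\to\Lambda\otimes\R$ be the orthogonal projection, which sends $\Z^E$ into $\Lambda^*$. Writing $1_a$ for the indicator function of $a$, we set
\[ y=\delta 1_a\in\{0,1\}^E,\qquad w=\pi(y)\in\Lambda^*. \]

\begin{lemma}\label{lem:jump}
If $\Sigma(\Gamma)$ is an L-space, then $|d(Y,\spinc+[w])-d(Y,\spinc)|\leq2$ for all $\spinc\in\spc(Y)$.
\end{lemma}

\begin{proof}
Let $K\subset Y$ be the attaching circle of the 2-handle which turns $X(\Gamma/e)$ into $X(\Gamma)$. The class $1_a$ generates $H_2(X(\Gamma))/H_2(X(\Gamma/e))$, so it runs algebraically once over this handle, and its Poincar\'e dual restricts to $\pm\PD[K]$ on $Y$. If $x(a)=x(b)=0$, then
\[ Q(1_a,x)=y\cdot\delta x=w\cdot\delta x. \]
Thus $\PD[K]=\pm[w]$ in $\Lambda^*/\Lambda$.

Now $Y$ is an L-space by Theorem~\ref{thm:sharp}, and it is the result of $\pm p$-surgery on the knot in $\Sigma(\Gamma)$ dual to $K$. By Theorem~\ref{thm:slope}, this dual knot has a Seifert surface $F$ with $-\chi(F)\leq p$. The two knots have the same exterior, so $F$ is a rational Seifert surface for $K$, and its boundary meets the meridian of $K$ algebraically $\pm p$ times. The lemma follows by applying Theorem~\ref{thm:niwu} to both orientations of $K$.
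\end{proof}

We next express $w$ in terms of the current.

\begin{lemma}\label{lem:w}
We have $w=y-\frac1p\delta\varphi$ and $|w|^2=|y|^2-\frac{p+1}{p}$. Moreover, $w$ generates $\Lambda^*/\Lambda$, and every $m_f$ is an integer.
\end{lemma}

\begin{proof}
Let $h=\frac1p\delta\varphi$. This vector is orthogonal to $\Lambda$, because $\varphi$ is harmonic away from $a$ and $b$. On the other hand, $1_a-\frac1p\varphi$ vanishes at $a$ and $b$, so $y-h$ lies in $\Lambda\otimes\R$. Hence $w=y-h$. Since $y\cdot\delta\varphi$ is the current leaving $a$, we have $|h|^2=y\cdot h=\frac{p+1}{p}$, and the formula for $|w|^2$ follows.

If $kw\in\Lambda$ then $k|w|^2$ is an integer, so $p$ divides $k$. Therefore $w$ generates the group $\Lambda^*/\Lambda$ of order $p$. In particular $pw\in\Lambda$, and so $\delta\varphi=py-pw$ lies in $\Z^E$.
\end{proof}

To apply Lemma~\ref{lem:jump}, we exhibit two $\spc$ structures which differ by $[w]$ and whose correction terms can be computed exactly. The use of vectors with entries $\pm1$ for this purpose comes from \cite{GreeneMutation}.

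\begin{proof}[Proof of Theorem~\ref{thm:current}]
If $u\in\{\pm1\}^E$, then $\pi(u)\in\Char(\Lambda)$. For any $\lambda\in\Lambda$, all entries of $u+2\lambda$ are odd, and so
\[ |\pi(u)+2\lambda|^2-|\pi(u)|^2=|u+2\lambda|^2-|u|^2\geq0. \]
Thus $\pi(u)$ has minimal norm in its class modulo $2\Lambda$, and it realizes the maximum in Theorem~\ref{thm:sharp}.

We apply this to $u=(-1,\dots,-1)$ and to $u+2y$, both of which lie in $\{\pm1\}^E$. Their projections are $\xi=\pi(u)$ and $\xi+2w$. Lemma~\ref{lem:w} gives $\xi\cdot w=u\cdot w=-|y|^2+\frac{S}{p}$, and hence
\begin{equation}\label{eq:difference}
d(Y,[\xi])-d(Y,[\xi]+[w])=\frac{|\xi+2w|^2-|\xi|^2}{4}=(\xi+w)\cdot w=\frac{S-p-1}{p}.
\end{equation}
Lemma~\ref{lem:jump} now says that $S\leq3p+1$.

Since $S$ is an integer, it remains to rule out $S=3p+1$. In this case $(\xi+w)\cdot w=2$. As $\Lambda^*=\Lambda+\Z w$, the vector $\xi+w\in\Lambda^*$ then pairs integrally with all of $\Lambda^*$, so it belongs to $\Lambda$. This means that $\xi+2w$ and $-\xi$ are congruent modulo $2\Lambda$. Both have minimal norm in their class, so their norms are equal. But then \eqref{eq:difference} equals $0$ rather than $2$, which is a contradiction.
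\end{proof}

\section{Almost positive graphs with the fewest edges}\label{sec:minimal}

In this section we use Theorem~\ref{thm:current} to reduce to an explicit family of graphs. A \emph{necklace} from $a$ to $b$ consists of distinct vertices $a=v_0,v_1,\dots,v_r=b$ together with two paths from $v_{i-1}$ to $v_i$ for each $i$, where these $2r$ paths meet only at their endpoints. In other words, it is a sequence of cycles joined in series.

\begin{theorem}\label{thm:necklace}
Let $Z\neq S^3$ be an L-space homology sphere which is the branched double cover associated to some almost positive graph. Then $Z=\Sigma(\Gamma)$ for a normalized graph $\Gamma$ such that $G=\Gamma\setminus e$ is the edge-disjoint union of a necklace from $a$ to $b$ and a path of length two from $a$ to $b$.
\end{theorem}

Among all almost positive graphs $\Gamma$ with $\Sigma(\Gamma)=Z$, we choose one with the fewest edges. It has no loops or bridges by move (1) of Lemma~\ref{lem:moves}. If it were positive then we would have $\tau(\Gamma)=1$, so $\Gamma$ would be a single vertex and $Z$ would be $S^3$. Hence it has a negative edge $e$, and by \eqref{eq:det} the positive integers $\tau(\Gamma\setminus e)$ and $\tau(\Gamma/e)$ differ by one. Passing to the planar dual exchanges these numbers without changing $Z$ or the number of edges, so we may assume that $\Gamma$ is normalized. We keep this graph fixed throughout the section.

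\begin{lemma}\label{lem:nonzero}
The graph $G$ has no bridges, and $m_f>0$ for every edge $f$ of $G$.
\end{lemma}

\begin{proof}
A bridge $f$ of $G$ must separate $a$ from $b$, since it is not a bridge of $\Gamma$. It then carries the entire current, so $m_f=p+1$, contradicting $m_f\leq p$.

Suppose that $m_f=0$. Then $G\setminus f$ and $G/f$ are both connected, and $a$ and $b$ remain distinct in $G/f$. The function $\varphi$ is the potential on each of these graphs, with the same net current as before, so both have effective resistance $\frac{p}{p+1}$. By \eqref{eq:kirchhoff}, both $\tau(G\setminus f)$ and $\tau(G/f)$ are positive multiples of $p+1$. This is impossible, because their sum is $\tau(G)=p+1$.
\end{proof}

\begin{lemma}\label{lem:path}
The distance from $a$ to $b$ in $G$ is exactly two.
\end{lemma}

\begin{proof}
Let $\rho(v)$ be the distance from $v$ to $b$ in $G$, so that $|\delta\rho(f)|\leq1$ for all $f\in E$. The current is conserved at every vertex other than $a$ and $b$, so by Theorem~\ref{thm:current} we have
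\[ (p+1)\rho(a)=\sum_{f\in E}m_f\,\delta\rho(f)\leq S\leq3p. \]
Thus $\rho(a)\leq2$. If $\rho(a)=1$, then some edge $f$ of $G$ is parallel to $e$. Since $G\setminus f$ is connected by Lemma~\ref{lem:nonzero}, we can delete $e$ and $f$ by move (2), contradicting minimality.
\end{proof}

We fix a path of length two in $G$, with middle vertex $c$ and edges $f_1=ac$ and $f_2=cb$. The simplification in the next proof is, up to flypes, the one used by Tsukamoto \cite{Tsukamoto} and McCoy \cite{McCoy} for diagrams of the unknot.

\begin{lemma}\label{lem:cut}
Every cut of $G$ which separates $a$ from $b$ has at least three edges.
\end{lemma}

\begin{proof}
Since $G$ has no bridges, it suffices to rule out a set $A$ of vertices, with $a\in A$ and $b\notin A$, which is joined to its complement by exactly two edges of $G$. After exchanging the roles of $a$ and $b$ if necessary, we may assume that $c\notin A$. Then one of the two edges is $f_1$. Call the other one $g$, and let $c'$ be its endpoint outside $A$.

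The only edges of $\Gamma$ leaving $A$ are $e$, $f_1$, and $g$, and the first two meet $A$ at $a$. The subgraph spanned by $A$ is connected, since otherwise $g$ would be a bridge. Together with $g$ it therefore forms a network between $a$ and $c'$, in which $g$ is the only edge at $c'$. After applying move (3) to this network, the vertex $a$ meets only the negative edge $e=ab$ and the positive edges $f_1=ac$ and $g$.

Let $x$ be the other endpoint of $g$ in this new graph. Move (4) at $a$, with $N=g$, replaces $e$, $f_1$, and $g$ by a negative edge $xb$, a positive edge $xc$, and a negative edge $bc$. The last of these is parallel to $f_2$. We delete it together with $f_2$ by move (2), which is allowed because $b$ and $c$ remain connected through $x$. The result is an almost positive graph with two fewer edges than $\Gamma$ and the same branched double cover, contradicting minimality.
\end{proof}

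\begin{proof}[Proof of Theorem~\ref{thm:necklace}]
By Lemma~\ref{lem:cut} and Menger's theorem, there are three edge-disjoint paths from $a$ to $b$ in $G$. The sum of the $m_f$ along each path is at least $\varphi(a)-\varphi(b)=p$. But $S\leq3p$ by Theorem~\ref{thm:current}, and every $m_f$ is positive by Lemma~\ref{lem:nonzero}. It follows that the three paths contain every edge of $G$, and that $\varphi$ strictly decreases along each of them.

The oriented graph $G$ is therefore acyclic, with three edges leaving $a$, three edges entering $b$, and equally many edges entering and leaving every other vertex. The path $f_1f_2$ is directed, since $\varphi$ is largest at $a$ and smallest at $b$. After removing it, we can thus partition the remaining edges into two directed paths from $a$ to $b$. Both paths visit their common vertices in decreasing order of $\varphi$, so their union is a necklace.
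\end{proof}

\section{The proof of Theorem~\ref{thm:graph}}\label{sec:proof}

Since $S^3$ is a graph manifold, we may assume that $\Sigma(J)=\Sigma(\Gamma)$ with $\Gamma$ as in Theorem~\ref{thm:necklace}. Then $\Gamma$ consists of a positive necklace from $a$ to $b$, the negative edge $e=ab$, and the positive edges $f_1=ac$ and $f_2=cb$. We will turn $\Gamma$ into a series-parallel network using Lemma~\ref{lem:moves}, dividing into cases according to the position of $c$.

If $c$ is not on the necklace, or if it is one of the vertices $v_i$, then $\Gamma$ is already a series-parallel network between $a$ and $b$. We therefore suppose that $c$ is an interior vertex of one of the two paths from $s=v_{i-1}$ to $t=v_i$. The vertices $s$, $c$, and $t$ divide this cycle of the necklace into three paths, which we call $P_{sc}$, $P_{ct}$, and $P_{st}$. Let $N_1$ be the part of the necklace from $a$ to $s$, and let $N_2$ be the part from $t$ to $b$.

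\subsection{The vertex $c$ lies on the first or last cycle}

\begin{proposition}\label{prop:end}
If $s=a$ or $t=b$, then $\Sigma(\Gamma)$ is a graph manifold.
\end{proposition}

\begin{proof}
By symmetry we may assume that $t=b$. Then $f_2$ and $P_{ct}$ together form a series-parallel network $N$ between $b$ and $c$. If also $s=a$, then $f_1$ is likewise parallel to $P_{sc}$, and $\Gamma$ is series-parallel.

Otherwise, $\Gamma$ is the complete graph on $a,b,c,s$ with its six edges replaced by $e$, $f_1$, $N$, $N_1$, $P_{sc}$, and $P_{st}$. We can draw it so that $e$, $f_1$, and $N$ bound a face. Reversing move (4) replaces this triangle by a new vertex $o$, which is joined to $b$ and $c$ by single edges and to $a$ by $N^\dagger$. The resulting graph is the parallel composition of three series-parallel networks from $o$ to $s$, passing through $a$, $b$, and $c$ respectively.
\end{proof}

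\subsection{The vertex $c$ lies on an intermediate cycle}

In the remaining case, $\Gamma$ has the shape of a wheel with hub $c$ and rim $a,s,t,b$.

\begin{lemma}\label{lem:rim}
If $s\neq a$ and $t\neq b$, then $P_{st}$ is a single edge.
\end{lemma}

\begin{proof}
Two paths of lengths $j$ and $k$ in parallel have resistance $\frac{jk}{j+k}\geq\frac12$, so $N_1$ and $N_2$ each have resistance at least $\frac12$. Suppose that $P_{st}$ has length at least two. By Rayleigh's law, the effective resistance of $G$ does not increase if we replace
\[ N_1,\quad N_2,\quad P_{sc},\quad P_{ct},\quad P_{st} \]
by single resistors of resistance $\frac12$, $\frac12$, $1$, $1$, and $2$ respectively. In the resulting network, the function with values $1,\frac34,\frac12,\frac14,0$ at $a,s,c,t,b$ is harmonic at $s$, $c$, and $t$, and the current leaving $a$ is $\frac12+\frac12=1$. Thus $G$ has effective resistance at least $1$. This is a contradiction, since its effective resistance is $\frac{p}{p+1}$.
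\end{proof}

\begin{proposition}\label{prop:middle}
If $s\neq a$ and $t\neq b$, then $\Sigma(\Gamma)$ is a graph manifold.
\end{proposition}

\begin{proof}
The vertex $b$ is joined to $a$ by the negative edge $e$, to $c$ by the positive edge $f_2$, and to $t$ by $N_2$. Move (4) replaces this star by a negative edge $ta$, a positive edge $tc$, and the network $N_2^\dagger$ between $a$ and $c$. Now each of $a$, $s$, and $t$ is joined to $c$ by a series-parallel network: these are $f_1$ in parallel with $N_2^\dagger$, the path $P_{sc}$, and the new edge $tc$ in parallel with $P_{ct}$.

By Lemma~\ref{lem:rim}, the rest of the graph is a triangle consisting of the negative edge $ta$, the positive edge $P_{st}$, and the network $N_1$ between $a$ and $s$. We draw the graph so that this triangle bounds a face, and reverse move (4). This replaces the triangle by a new vertex $o$, which is joined to $a$ and $s$ by single edges and to $t$ by $N_1^\dagger$. The result is the parallel composition of three series-parallel networks from $o$ to $c$, passing through $a$, $s$, and $t$ respectively.
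\end{proof}

Propositions~\ref{prop:end} and~\ref{prop:middle} cover all of the remaining positions of $c$, so the proof of Theorem~\ref{thm:graph} is complete. \qed

\end{document}
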